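\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Detection in the spiked matrix models without local laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Jung, Chung, and Lee on spiked random matrices of finite rank. The first is the phase transition of the extreme eigenvalues and eigenvectors after an entrywise transformation. Its hardest case, the spiked covariance model, was proved through an isotropic local law for two dependent matrices. We replace that law by one count of walks, which reduces the problem to Gaussian noise, where the dependence disappears. The second is the central limit theorem for linear spectral statistics. We deduce it from the pure noise case by showing that the signal shifts the statistic by an asymptotically deterministic amount. The proofs need less delocalization of the spike than the original ones, and they correct one formula for an eigenvector overlap.
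\end{abstract}

\section{Introduction}\label{sec:intro}

A spiked random matrix models a low-rank signal observed in high-dimensional noise. Jung, Chung, and Lee \cite{JCL} study the detection of the signal in three such models:
\begin{itemize}
\item the spiked Wigner matrix $Y=U\Lambda^{1/2}U^T+X$, where $X$ is symmetric of size $N$;
\item the additive model $Y=U\Lambda^{1/2}V^T+X$, where $X$ is $M\times N$;
\item the multiplicative model $Y=(I+U\Lambda U^T)^{1/2}X$, where $X$ is $M\times N$.
\end{itemize}
The spikes $U=[u(1),\dots,u(k)]$ and $V$ have $k$ orthonormal columns and are independent of the noise $X$. The signal-to-noise ratios (SNRs) $\Lambda=\diag(\lambda_1,\dots,\lambda_k)$, with $\lambda_1\ge\dots\ge\lambda_k\ge0$, do not depend on $N$. We call the last two models rectangular and assume $M/N\to d_0\in(0,\infty)$.

\textbf{Strong detection:} The first main result of \cite{JCL} (Theorems 3.3--3.5 there) locates the top eigenvalues and eigenvectors after a function $q$ is applied to each entry. For non-Gaussian noise, a suitable $q$ lowers the threshold of principal component analysis (PCA). In the multiplicative model the transformed matrix is close to $Q+U\wh\Gamma U^TX$, where $\wh\Gamma$ is diagonal and $Q$ is an entrywise function of $X$. The dependence between $Q$ and $X$ is the main obstacle. It is handled in \cite[Appendix B.6]{JCL} by an entrywise local law followed by a maximal expansion of resolvents.

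\textbf{Weak detection:} The second main result (Theorems 5.2, 5.3, 5.5 and 5.6 there) is a central limit theorem (CLT) for linear spectral statistics (LSS) below the threshold. For transformed matrices, its proof uses anisotropic local laws and rigidity for matrices with a variance profile, and a recursive moment estimate.

Both results concern the spectrum on the macroscopic scale, which raises a question:
\begin{itemize}
\item Do they follow by elementary means from the classical limit theorems for pure noise?
\end{itemize}

\subsection*{Main contributions}

We show that they do.
\begin{itemize}
\item (Strong detection) One argument proves the transition in all three models, with eigenvectors, repeated SNRs and the critical case. From random matrix theory it uses only the limiting spectral distribution and the limiting norm of a noise matrix.
\item (Weak detection) We derive all four CLTs from the CLT for pure noise. No result on matrices with a variance profile is used.
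\item (Assumptions) For transformed matrices, \cite{JCL} assumes that the entries of the spikes are at most about $N^{-\phi}$. We relax $\phi>1/4$ to $\phi>0$ for PCA in the multiplicative model, and $\phi>3/8$ to $\phi>1/4$ for the CLTs.
\end{itemize}

We explain the idea for $\wh Y=Q+U\wh\Gamma U^TX$. With $P=I-UU^T$ and $B=U^T\wh Y$,
\[
\wh Y^T\wh Y=Q^TPQ+B^TB,
\]
and the outliers are determined by the $k\times k$ matrices $B(Q^TPQ)^pB^T$. A count of walks shows that their limits depend only on the covariances of the pairs $(X_{ij},Q_{ij})$. We may therefore take these pairs to be jointly Gaussian. Then $B$ is independent of $PQ$, and the limits follow from the law of large numbers.

The same matrices give the effect of a low-rank signal on the LSS. The transformation adds a centered perturbation that is small in operator norm and bounded in Frobenius norm. The Efron--Stein inequality shows that its effect does not fluctuate, and the symmetries of the noise identify the mean.

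\subsection*{Related works}

The spiked covariance model is due to Johnstone \cite{Joh}, and the transition to Baik, Ben Arous, and P\'ech\'e \cite{BBP}. Splitting off the spiked rows of a Gaussian matrix is the method of Paul \cite{Paul}. The reduction to a $k\times k$ problem follows Benaych-Georges and Nadakuditi \cite{BGN11,BGN12}. Au \cite{Au} derived the transition for band matrices from an isotropic global law, proved by moments for independent matrices; see also \cite{GHLZ}. Lemma \ref{lem:walk} is a law of this kind for entrywise dependent matrices. Our contribution here is its short proof and its use to decouple $X$ from $Q$.

Entrywise transformations for PCA come from \cite{LKZ,PWBM}, and the Taylor expansion in Lemma \ref{lem:lin} follows \cite{PWBM,JCL}. The rank-one rectangular models were treated in \cite{JCL21}. Feldman \cite{Fel} allows rough transformations in the Wigner and additive models, relying on known isotropic laws. Wang, Wu, and Fan \cite{WWF} study spikes for samples with general dependent coordinates through a deterministic equivalent of the resolvent, and \cite{FMPW} proves local laws for such samples. We use none of these theorems.

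The transformed CLT for a rank-one Wigner spike is due to Chung and Lee \cite{CL}. The separation of the shift into low-rank, variance and diagonal parts is taken from \cite{CL,JCL}. Chan and Lee \cite{ChanLee} treat rough transformations of a rank-one Wigner model and reach the exponent $1/4$ under a balance condition on the spike. They combine a CLT for generalized Wigner matrices with an entrywise replacement based on Fourier--Duhamel bounds. We also use such bounds, which go back at least to \cite{LP}, and Lindeberg's replacement method \cite{Cha}, but we compare directly with the transformed pure noise. A remark in \cite[Appendix C]{JCL} already suggests lowering the exponent $3/8$ by expanding the mean to higher order.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes the models and states the two facts that we quote. Sections \ref{sec:pca}--\ref{sec:clt} contain the results, and Section \ref{sec:end} concludes. The proofs are completed in Appendices \ref{app:pca} and \ref{app:clt}.

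\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the operator, Frobenius, trace and maximum-entry norms.

\subsection{Definitions of models}

\begin{defn}[Noise matrix]
The entries of $X$ are real, centered and independent (up to symmetry in the Wigner case), with $\E|\sqrt NX_{ij}|^p\le C_p$ for every $p$. The second, third and fourth moments of $\sqrt NX_{ij}$ are $1$, $w_3$ and $w_4$. On the diagonal of a Wigner matrix, this last condition is replaced by $N\E X_{ii}^2=w_2$.
\end{defn}

The next assumption, Assumption 3.1 of \cite{JCL}, is needed only for transformed matrices.

\begin{assump}\label{ass}
For all $\eps,D>0$ and large $N$, the quantities $\|U\|_\infty$, $\|V\|_\infty$, $\|U^TU-I\|_F$ and $\|V^TV-I\|_F$ are at most $N^{-\phi+\eps}$ with probability at least $1-N^{-D}$. (Exact orthonormality is not required.) The variables $\xi_{ij}=\sqrt NX_{ij}$ have a smooth, positive, even density $g$, and $h=-g'/g$ and all its derivatives grow at most polynomially. On the diagonal of a Wigner matrix, the same holds for $\xi_{ii}=\sqrt{N/w_2}\,X_{ii}$, with density $g_d$ and $h_d=-g_d'/g_d$.
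\end{assump}

We scale $g_d$ to unit variance, as the transformation in \cite{JCL} requires. Let $\xi$ have density $g$, and put
\[
F_g=\int h^2g,\qquad F_{g,d}=\int h_d^2\,g_d,\qquad G^H=\frac1{2F_g}\int h^2g''.
\]
For $\alpha\ge0$, the transformed matrix is
\begin{equation}\label{eq:transform}
\wt Y_{ij}=\frac{q(\sqrt NY_{ij})}{\sqrt N},\qquad q(x)=\frac{h(x)+\alpha x}{\sqrt{F_g+2\alpha+\alpha^2}}.
\end{equation}
We take $\alpha=0$ in the Wigner and additive models. On the Wigner diagonal we set instead $\wt Y_{ii}=\sqrt{w_2/(F_{g,d}N)}\,h_d(\sqrt{N/w_2}\,Y_{ii})$.

Let $Q$ be the result of applying the same transformation to $X$. Integration by parts gives $\E\,\xi h(\xi)=1$ and $\E h'(\xi)=F_g$. Hence $Q$ is a noise matrix, with the same $w_2$ and with fourth moment $\wt w_4=\E q(\xi)^4$, and
\[
a:=\E q'(\xi)=\frac{F_g+\alpha}{\sqrt{F_g+2\alpha+\alpha^2}},\qquad
\rho:=\E\,\xi q(\xi)=\frac{1+\alpha}{\sqrt{F_g+2\alpha+\alpha^2}}.
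\]
With $\gamma_\ell=\sqrt{1+\lambda_\ell}-1$, we define the effective SNRs by
\begin{equation}\label{eq:snr}
\wh\lambda_\ell=a^2\lambda_\ell\quad\text{(Wigner, additive)},\qquad
\wh\lambda_\ell=2a\rho\gamma_\ell+a^2\gamma_\ell^2\quad\text{(multiplicative)}.
\end{equation}
They are strictly increasing in $\lambda_\ell$. For untransformed data we set $\wt Y=Y$, $Q=X$ and $a=\rho=1$, so that $\wh\lambda_\ell=\lambda_\ell$.

\subsection{Principal component analysis}

The eigenvalues associated with a matrix $Y$ are those of $Y$ in the Wigner case and those of $YY^T$ in the rectangular case. Accordingly, let $\mu$ be the semicircle law $\mu_{sc}$ or the Marchenko--Pastur law of ratio $d_0$. The right edge of $\mu$ and the critical SNR are
\[
e_+=2,\quad\lambda_c=1\quad\text{(Wigner)},\qquad e_+=(1+\sqrt{d_0})^2,\quad\lambda_c=\sqrt{d_0}\quad\text{(rectangular)}.
\]

\begin{fact}[{\cite[Chapters 2, 3 and 5]{BS10}}]\label{fact:lln}
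For a noise matrix, almost surely the empirical distribution of the associated eigenvalues converges weakly to $\mu$, and their largest modulus converges to $e_+$.
\end{fact}

\subsection{Linear spectral statistics}

Let $L_Y(f)$ be the sum of $f$ over the eigenvalues associated with $Y$. Its centering $\bar L(f)$ is $N\int f\,\dd\mu_{sc}$, or $M$ times the integral of $f$ against the Marchenko--Pastur law of ratio $M/N$ (including any atom at $0$). Put $\wt f=f$ in the Wigner case and $\wt f(y)=f(1+d_0+\sqrt{d_0}\,y)$ in the rectangular case. The Chebyshev coefficients are
\[
\tau_n=\frac1\pi\int_0^\pi\wt f(2\cos t)\cos(nt)\,\dd t .
\]

\begin{fact}[CLT for pure noise]\label{fact:clt}
For a noise matrix $X$, any neighborhood of $\operatorname{supp}\mu$ contains all associated eigenvalues with probability tending to one. If $f$ is analytic on such a neighborhood, then $L_X(f)-\bar L(f)\Rightarrow\mathcal N(m_0(f),V_0(f))$, where
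\[
m_0(f)=\frac{\wt f(2)+\wt f(-2)}4-\frac{\tau_0}2+
\begin{cases}(w_2-2)\tau_2+(w_4-3)\tau_4&\text{(Wigner)},\\(w_4-3)\tau_2&\text{(rectangular)},\end{cases}
\qquad V_0(f)=\sum_{n\ge1}v_n\tau_n^2 .
\]
Here $v_n=2n$, except that $v_1=w_2$ and $v_2=2(w_4-1)$ in the Wigner case, and $v_1=w_4-1$ in the rectangular case.
\end{fact}

See \cite{BY,BS04,LP,BWZ}, and \cite{BL17,BL20} for this form of the mean and variance. Fact \ref{fact:clt} is also an input in \cite{JCL}. We do not use it for PCA.

\section{Main result I -- Improved PCA}\label{sec:pca}

\begin{thm}\label{thm:pca}
Suppose that Assumption \ref{ass} holds with $\phi>1/4$, or with $\phi>0$ in the multiplicative model. Fix $\ell\le k$ and write $s=\wh\lambda_\ell$. Let $\wt\mu_\ell$ be the $\ell$-th largest eigenvalue associated with $\wt Y$, and $\wt u(\ell)$ a corresponding unit eigenvector. The following limits hold almost surely.
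\begin{itemize}
\item If $s>\lambda_c$, then
\[
\Big(\wt\mu_\ell,\ \sum_{j:\lambda_j=\lambda_\ell}\langle\wt u(\ell),u(j)\rangle^2\Big)\to
\begin{cases}
\Big(\sqrt s+\dfrac1{\sqrt s},\ 1-\dfrac1s\Big)&\text{(Wigner)},\\[3mm]
\Big((1+s)\big(1+\dfrac{d_0}s\big),\ 1-\dfrac{d_0(1+s)}{s(s+d_0)}\Big)&\text{(rectangular)}.
\end{cases}
\]
\item If $s\le\lambda_c$, then $\wt\mu_\ell\to e_+$ and $\langle\wt u(\ell),u(\ell)\rangle\to0$.
\end{itemize}
\end{thm}

In the Wigner and additive models $s=\lambda_\ell F_g$, which gives Theorems 3.3 and 3.4 of \cite{JCL}. Theorem 3.5 there concerns the multiplicative model with $\alpha$ equal to the positive root of $(1+\gamma_\ell)\alpha^2+\gamma_\ell F_g\alpha=F_g$. This equation says that $F_g+2\alpha+\alpha^2=\alpha[2(1+\alpha)+\gamma_\ell(F_g+\alpha)]$, so \eqref{eq:snr} becomes
\[
s=\frac{\gamma_\ell(F_g+\alpha)}\alpha=\gamma_\ell+\frac{\gamma_\ell^2F_g}2+\frac{\gamma_\ell}2\sqrt{4F_g+4\gamma_\ell F_g+\gamma_\ell^2F_g^2}.
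\]
This is the effective SNR $(\lambda_g)_\ell$ of \cite{JCL}.

\begin{rem}
Our statement differs from the printed one in two necessary ways.

First, \cite[Theorem 3.5]{JCL} gives the overlap as $1-\frac{s+d_0}{s(s+1)}$, which agrees with ours only when $d_0=1$. The printed value cannot hold in general. For Gaussian noise $\wt Y=Y$, and the overlap is $(1-d_0/s^2)/(1+d_0/s)$ by \cite{Paul}, which is our value. The printed expression is the overlap of the right singular vector in the additive model \cite{BGN12}.

Second, when $\lambda_\ell$ is repeated, the data do not change under a rotation of the corresponding columns of the spikes, so the overlaps must be summed. When $\lambda_\ell$ is simple, the sum is the single term in \cite{JCL}.
\end{rem}

Theorem \ref{thm:pca} is proved in Appendix \ref{app:pca}.

\section{Main result II -- Weak detection}\label{sec:weak}

In this section and the next, we assume $\wh\lambda_1<\lambda_c$ and work in one of two settings:
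\begin{itemize}
\item[(a)] untransformed data in any of the three models, with arbitrary orthonormal spikes;
\item[(b)] transformed data in the Wigner or additive model, under Assumption \ref{ass} with $\phi>1/4$.
\end{itemize}
In (b), the quantities $m_0(f)$, $V_0(f)$ and $v_n$ are computed with $\wt w_4$ in place of $w_4$. For an SNR $\lambda$ with effective SNR $\wh\lambda$, put $\sigma(\lambda)=\wh\lambda^{1/2}$ in the Wigner case and $\sigma(\lambda)=\wh\lambda/\sqrt{d_0}$ in the rectangular case. Let $b_n(\lambda)=\sigma(\lambda)^n$, with the following exceptions in (b):
\begin{equation}\label{eq:b}
b_1(\lambda)=\sqrt{\lambda F_{g,d}},\quad b_2(\lambda)=\lambda G^H\quad\text{(Wigner)},\qquad
b_1(\lambda)=\lambda G^H/\sqrt{d_0}\quad\text{(additive)}.
\end{equation}

\begin{thm}\label{thm:test}
Let $\Lambda=\omega I_k$ with $\omega>0$, and suppose $v_1,v_2>0$. Write $\sigma=\sigma(\omega)<1$, $b_n=b_n(\omega)$ and $V_*=4\sum_{n\ge1}b_n^2/v_n$, and define $f_*$ by
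\[
\wt f_*(y)=-\log(1-\sigma y+\sigma^2)+\Big(\frac{2b_1}{v_1}-\sigma\Big)y+\Big(\frac{2b_2}{v_2}-\frac{\sigma^2}2\Big)y^2 .
\]
Then $L_{\wt Y}(f_*)-\bar L(f_*)\Rightarrow\mathcal N(m_0(f_*)+kV_*/2,\,V_*)$. For any analytic $f$ with $V_0(f)>0$, the limiting means under two ranks $k_1<k_2$ differ by at most $(k_2-k_1)\sqrt{V_*V_0(f)}/2$. Equality holds exactly when $\wt f=C_1\wt f_*+C_2$ on $[-2,2]$.
\end{thm}

\begin{proof}
We argue as in \cite{JCL}. By Theorem \ref{thm:clt} below, the limiting mean is $m_0(f)+k\sum b_n\tau_n$. By the Cauchy--Schwarz inequality, $(\sum b_n\tau_n)^2\le V_0(f)V_*/4$, with equality exactly when $(\tau_n)_{n\ge1}$ is proportional to $(b_n/v_n)_{n\ge1}$. Since $-\log(1-2\sigma\cos t+\sigma^2)=2\sum_{n\ge1}\sigma^n\cos(nt)/n$, the function $f_*$ has $\tau_n=2b_n/v_n$.
\end{proof}

Thresholding at the midpoint of the two means gives the tests of \cite[Section 4]{JCL}. The sum of their two error probabilities tends to $2\,\mathbb P(\mathcal N(0,1)>(k_2-k_1)\sqrt{V_*}/4)$.

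\section{Central limit theorems}\label{sec:clt}

\begin{thm}\label{thm:clt}
In setting (a) or (b), let $f$ be smooth on a neighborhood of $\operatorname{supp}\mu$. Then, in probability,
\begin{equation}\label{eq:shift}
L_{\wt Y}(f)-L_Q(f)\to\Delta(f):=\sum_{\ell=1}^k\sum_{n\ge1}b_n(\lambda_\ell)\tau_n .
\end{equation}
If $f$ is analytic there, then $L_{\wt Y}(f)-\bar L(f)\Rightarrow\mathcal N(m_0(f)+\Delta(f),\,V_0(f))$.
\end{thm}

The second assertion follows from the first and Fact \ref{fact:clt} for $Q$. We prove \eqref{eq:shift} in Appendix \ref{app:clt}. Together with Theorem \ref{thm:test}, setting (a) gives Theorems 5.2 and 5.5 of \cite{JCL}, and setting (b) gives Theorems 5.3 and 5.6.

\section{Conclusion and future works}\label{sec:end}

The transition and the CLTs of \cite{JCL} follow from the classical theorems for pure noise by elementary comparisons. We have not tracked rates of convergence. We also leave open the transformed CLT for the multiplicative model, proposed as a problem in \cite{JCL}. There the transformed entries in a column are dependent, so the entrywise argument of Appendix \ref{app:clt} does not apply as it stands.

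\appendix

\section{Proof of the theorem for improved PCA}\label{app:pca}

\subsection{Preliminaries}

We condition on the spikes and treat them as deterministic. Under Assumption \ref{ass}, the Borel--Cantelli lemma lets us assume that $\|U\|_\infty\le N^{-\phi+o(1)}$ and $U^TU\to I$, and likewise for $V$. Replacing $U$ by $U(U^TU)^{-1/2}$ makes it orthonormal, preserves the bound on its entries, and moves its columns by $o(1)$. After doing the same to $V$, we have $Y=X+S$, where in the three models respectively
\[
S=UKU^T,\qquad S=UKV^T,\qquad S=UKU^TX .
\]
The deterministic $k\times k$ matrix $K$ tends to $\Lambda^{1/2}$ in the first two models and to $\Gamma=\diag(\gamma_\ell)$ in the third. It is positive semidefinite in the first.

Put $\wh Y=Q+aS$ and $P=I-UU^T$, and define
\[
\begin{array}{lllll}
\text{Wigner:}&H=\wh Y,&H_0=Q,&B=(aK)^{1/2}U^T,&\theta_\ell=\wh\lambda_\ell^{1/2};\\[1mm]
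\text{rectangular:}&H=\wh Y^T\wh Y,&H_0=Q^TPQ,&B=U^T\wh Y,&\theta_\ell=1+\wh\lambda_\ell.
\end{array}
\]
Since $PS=0$, in all cases
\[
H=H_0+B^TB .
\]
Let $\Theta=\diag(\theta_\ell)$, and let $\nu$ be the limiting spectral distribution of $Q$ (Wigner) or $Q^TQ$ (rectangular). By Fact \ref{fact:lln} and interlacing, almost surely the spectral distribution of $H_0$ tends to $\nu$, $\|H_0\|\to e_+$, and $\|B\|$ is eventually bounded by a constant.

The Stieltjes transform $m(z)=\int(z-t)^{-1}\dd\nu(t)$ satisfies the standard equation
\begin{equation}\label{eq:m}
z=\frac1m+m\quad\text{(Wigner)},\qquad z=\frac1m+\frac{d_0}{1-m}\quad\text{(rectangular)}.
\end{equation}
On $(e_+,\infty)$ it decreases to $0$ from $m(e_+)=1$, respectively $m(e_+)=1/(1+\sqrt{d_0})$. Moreover $|m'(x)|\to\infty$ as $x\downarrow e_+$.

\subsection{Key ingredient: reduction to Gaussian noise}

\begin{lem}\label{lem:walk}
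Fix $p\ge1$ and let $n=O(N)$. Let $A_1,\dots,A_p$ be $n\times n$ random matrices whose entries are centered and satisfy $\E|A_t(i,j)|^r\le C_rN^{-r/2}$ for all $r$. Suppose that the families $(A_t(i,j),A_t(j,i))_{t\le p}$ are independent for distinct unordered pairs $\{i,j\}$. For deterministic unit vectors $x,y$, let $Z=x^TA_1\cdots A_py$. Then $Z-\bar Z\to0$ almost surely, where $\bar Z$ is deterministic, bounded, and depends only on $x$, $y$ and the covariances of the off-diagonal entries.
\end{lem}

\begin{proof}
We have $Z=\sum_wx_{w_0}y_{w_p}A_w$, where $w=(w_0,\dots,w_p)$ runs over walks and $A_w=\prod_tA_t(w_{t-1},w_t)$. Edges are unordered. Consider $r$-tuples of walks in which every edge that occurs is traversed at least twice in total. Group them into finitely many \emph{shapes}, according to which visits are to the same vertex. The \emph{weight} of a shape is
\[
N^{-rp/2}\sum_{(w^1,\dots,w^r)\text{ of this shape}}\ \prod_{s=1}^r|x_{w^s_0}y_{w^s_p}| .
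\]
We bound it by summing over each vertex separately. A vertex contributes at most $n$, $\sqrt n$ or $1$, according as it carries zero, one, or at least two of the factors from $x$ and $y$.

Suppose that a vertex $j$ is visited only once, and not as an endpoint. Its two steps must then use the same edge, so they have the form $i\to j\to i$. Delete them. No other step uses that edge, and the factor $N^{-1}$ of the two steps cancels the factor $n$ of $j$. Repeat this as long as possible, and let $p_1,\dots,p_r$ be the final lengths.

\emph{If all $p_s\ge1$, the weight is $O(N^{-r/2})$.} Indeed, every remaining vertex is now visited at least twice, because an endpoint visited once would lie on an edge traversed once. Hence a vertex with $b$ visits other than as an endpoint contributes at most $n^{b/2}$. There are $\sum_s(p_s-1)$ such visits in all, so the weight is at most $Cn^{\sum(p_s-1)/2}N^{-\sum p_s/2}=O(N^{-r/2})$.

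Take $r=1$. We have $\E A_w=O(N^{-p/2})$, and $\E A_w=0$ if some edge is traversed only once. Hence $\E Z=\bar Z+O(N^{-1/2})$, where $\bar Z$ is the contribution of the walks that shrink to a point. Their shapes have weight $O(1)$. They have no loops and traverse each of their edges exactly twice, so for them $\E A_w$ is a product of covariances of off-diagonal entries.

Take $r=4$. The expectation $\E\prod_{s=1}^4(A_{w^s}-\E A_{w^s})$ is $O(N^{-2p})$. It vanishes if some edge is traversed only once, or if some walk shares no edge with the others. A shared edge is never deleted, so only shapes with all $p_s\ge1$ contribute. Thus $\E(Z-\E Z)^4=O(N^{-2})$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

The next proposition holds for transformed and untransformed data, and needs no bound on $\|U\|_\infty$ or $\|V\|_\infty$.

\begin{prop}\label{prop:iso}
Almost surely, $Bf(H_0)B^T\to\Theta\int f\,\dd\nu$ for every $f$ that is continuous on a neighborhood of $[-e_+,e_+]$.
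\end{prop}

\begin{proof}
By the norm bounds and the Weierstrass theorem, we may assume that $f$ is a monomial. Substitute $P=I-UU^T$ and multiply out. Each entry of $Bf(H_0)B^T$ becomes a polynomial, with bounded deterministic coefficients, in finitely many numbers $x^TA_1\cdots A_py$. Here $x,y$ are columns of $U$ or $V$, and $A_t\in\{X,X^T,Q,Q^T\}$. Lemma \ref{lem:walk} applies to these numbers, once a rectangular matrix is viewed as an off-diagonal block of a matrix of size $M+N$.

Thus $Bf(H_0)B^T$ is almost surely within $o(1)$ of a deterministic sequence. This sequence is unchanged if we replace $Q$ by a GOE matrix (Wigner), or the pairs $(X_{ij},Q_{ij})$ by Gaussian pairs with the same covariance (rectangular). It therefore suffices to prove convergence in probability after this replacement.

Now the law of $H_0$ is invariant under orthogonal conjugation, and $H_0$ is independent of $B$. In the Wigner case $B$ is deterministic. In the rectangular case $B$ is a function of $(U^TQ,U^TX)$, which is uncorrelated with $PQ$ and hence independent of it. For a symmetric matrix $A$ and a uniform unit vector $x$, the form $x^TAx$ has mean $N^{-1}\Tr A$ and variance at most $2\|A\|^2/N$. By polarization,
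\[
Bf(H_0)B^T-BB^T\,N^{-1}\Tr f(H_0)\to0\quad\text{in probability}.
\]
It remains to find the limit of $BB^T$. In the Wigner case $BB^T=aK\to\Theta$. For $B=U^TQ+aKV^T$ and for $B=U^TQ+aKU^TX$, the law of large numbers gives the limits $I+a^2\Lambda$ and $I+2a\rho\Gamma+a^2\Gamma^2$. In each case this is $\Theta$.
\end{proof}

\subsection{Linear approximation of the transformed matrix}

\begin{lem}\label{lem:lin}
Under the hypotheses of Theorem \ref{thm:pca}, $\|\wt Y-\wh Y\|\to0$ almost surely.
\end{lem}

\begin{proof}
Write $S=\sum_\ell u(\ell)y_\ell^T$, where $y_\ell^T$ is the $\ell$-th row of $KU^T$, $KV^T$ or $KU^TX$. For some $\delta>0$, almost surely for large $N$,
\begin{equation}\label{eq:small}
\|S\|_F\le C,\qquad \sqrt N\|S\|_\infty\le\sqrt N\sum_\ell\|u(\ell)\|_\infty\|y_\ell\|_\infty\le N^{-\delta}.
\end{equation}
In the first two models this follows from $\phi>1/4$. In the third, the entries of $\sqrt Ny_\ell$ have bounded moments of every order by the Marcinkiewicz--Zygmund inequality. Hence $\sqrt N\|y_\ell\|_\infty\le N^{o(1)}$, and $\phi>0$ suffices.

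Since $\max|\xi_{ij}|\le N^{o(1)}$, Taylor's theorem gives
\[
\wt Y_{ij}-\wh Y_{ij}=S_{ij}\mathcal E_{ij}+R_{ij},\qquad \mathcal E_{ij}=q'(\xi_{ij})-a,\qquad|R_{ij}|\le N^{1/2+o(1)}S_{ij}^2 .
\]
On the Wigner diagonal the left side tends to zero uniformly, so we discard it and set $\mathcal E_{ii}=R_{ii}=0$. By \eqref{eq:small}, $\|R\|_F\le N^{-\delta+o(1)}$. The matrix $(S_{ij}\mathcal E_{ij})$ equals $\sum_\ell\diag(u(\ell))\,\mathcal E\diag(y_\ell)$. Its norm is $O(N^{-\delta})$, because $\|\mathcal E\|=O(\sqrt N)$ by Fact \ref{fact:lln}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pca}}

We work on the almost sure event where the preceding limits hold. The rest of the argument is deterministic.

\subsubsection*{Eigenvalues}

The condition $\wh\lambda_j>\lambda_c$ is equivalent to $\theta_jm(e_+)>1$. If it holds, define $z_j>e_+$ by $\theta_jm(z_j)=1$; otherwise put $z_j=e_+$. Then $z_1\ge\dots\ge z_k$, and by \eqref{eq:m} these are the limits claimed in the theorem.

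Fix $x>e_+$ different from every $z_j$. For large $N$ we may define $A=B(x-H_0)^{-1/2}$, and $x-H$ is congruent to $I-A^TA$. So the number of eigenvalues of $H$ above $x$ equals the number of eigenvalues of $AA^T$ above $1$. By Proposition \ref{prop:iso}, $AA^T\to m(x)\Theta$, so this number is eventually $\#\{j:z_j>x\}$. Since $H\ge H_0$, the $\ell$-th largest eigenvalue of $H$ is also at least $e_+-o(1)$. It therefore tends to $z_\ell$, and Lemma \ref{lem:lin} gives $\wt\mu_\ell\to z_\ell$.

\subsubsection*{Eigenvectors}

Define a unit vector by $\psi=\wt u(\ell)$ (Wigner) or $\psi=\wt Y^T\wt u(\ell)/\sqrt{\wt\mu_\ell}$ (rectangular), and let $c=B\psi\in\R^k$. By Lemma \ref{lem:lin},
\begin{equation}\label{eq:psi}
(z_\ell-H_0)\psi=B^Tc+o(1),\qquad
c=\begin{cases}\Theta^{1/2}U^T\wt u(\ell)+o(1)&\text{(Wigner)},\\ \sqrt{z_\ell}\,U^T\wt u(\ell)+o(1)&\text{(rectangular)}.\end{cases}
\end{equation}
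For $x>e_+$, Proposition \ref{prop:iso} gives
\begin{equation}\label{eq:norm}
\|(x-H_0)^{-1}B^Tc\|^2=|m'(x)|\,c^T\Theta c+o(1).
\end{equation}

Suppose that $s>\lambda_c$. Then $\psi=(z_\ell-H_0)^{-1}B^Tc+o(1)$. Applying $B$ gives $c=\theta_\ell^{-1}\Theta c+o(1)$, so $c_j\to0$ unless $\lambda_j=\lambda_\ell$. Taking norms instead and using \eqref{eq:norm}, we get $\theta_\ell\|c\|^2\to1/|m'(z_\ell)|$. By \eqref{eq:m}, this limit is $\theta_\ell^2-1$ (Wigner) or $\theta_\ell^2(1-d_0/s^2)$ (rectangular). By \eqref{eq:psi}, the sum of the squared overlaps tends to
\[
1-\frac1{\theta_\ell^2}=1-\frac1s,\qquad\text{respectively}\qquad
\frac{\theta_\ell}{z_\ell}\Big(1-\frac{d_0}{s^2}\Big)=1-\frac{d_0(1+s)}{s(s+d_0)} .
\]

Suppose that $s\le\lambda_c$, so that $z_\ell=e_+$. For $x>e_+$ we eventually have $\|(x-H_0)^{-1}(e_+-H_0)\|\le1$. Then \eqref{eq:psi} and \eqref{eq:norm} give $\limsup c^T\Theta c\le1/|m'(x)|$. Letting $x\downarrow e_+$ shows that $c^T\Theta c\to0$, which proves the claim if $\theta_\ell>0$.

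The only case left is a Wigner spike with $\lambda_\ell=0$. There \eqref{eq:psi} and $c^T\Theta c\to0$ give $c\to0$, so $\psi=(x-2)(x-Q)^{-1}\psi+o(1)$. Proposition \ref{prop:iso}, applied to the single spike $u(\ell)$ with $aK=1$, yields $\limsup\langle\psi,u(\ell)\rangle^2\le(x-2)^2|m'(x)|$. This tends to $0$ as $x\downarrow2$. \qed

\section{Proof of CLTs}\label{app:clt}

It suffices to prove \eqref{eq:shift} for $f\in C_c^\infty(\R)$. Indeed, it then holds for every smooth $f$ on $\R$, since $\|\wt Y\|$ and $\|Q\|$ are eventually bounded by a constant. Apply it to a smooth $\chi\ge0$ that vanishes near $\operatorname{supp}\mu$ and equals $1$ outside a given neighborhood of it. We have $\Delta(\chi)=0$, and $L_Q(\chi)=0$ with probability tending to one. So, with probability tending to one, $\wt Y$ has no associated eigenvalue outside that neighborhood, and only the values of $f$ near $\operatorname{supp}\mu$ matter.

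From now on $f\in C_c^\infty(\R)$ and $\Phi(Y)=L_Y(f)$.

\subsection{Spiked random matrices}

In setting (a) we have $\wh Y=Y$, so the next lemma proves \eqref{eq:shift} in that setting.

\begin{lem}\label{lem:rank}
If $\wh\lambda_1<\lambda_c$, then $\Phi(\wh Y)-\Phi(Q)\to\sum_\ell\sum_{n\ge1}\sigma(\lambda_\ell)^n\tau_n$ almost surely.
\end{lem}

\begin{proof}
By Proposition \ref{prop:iso} and the Neumann series, uniformly for large $|z|$,
\[
\frac{\det(z-H)}{\det(z-H_0)}=\det\big(I-B(z-H_0)^{-1}B^T\big)\to\prod_\ell(1-\theta_\ell m(z)).
\]
In the rectangular case, divide by the same formula for $K=0$, where $H=Q^TQ$ and $\Theta=I$. Put $\zeta=m$ (Wigner) or $\zeta=\sqrt{d_0}\,m/(1-m)$ (rectangular). In both cases, the ratio of the characteristic polynomials associated with $\wh Y$ and $Q$ tends to $\prod_\ell(1-\sigma(\lambda_\ell)\zeta)$.

First replace $f$ by a polynomial. By \eqref{eq:m},
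\[
f(z)=\wt f(\zeta+\zeta^{-1})=\tau_0+\sum_{n\ge1}\tau_n(\zeta^n+\zeta^{-n}).
\]
As $z$ runs counterclockwise over a large circle, $\zeta$ winds once clockwise around $0$. The argument principle gives
\[
L_{\wh Y}(f)-L_Q(f)\to\sum_\ell\frac1{2\pi\ii}\oint_{|\zeta|=\eps}\wt f(\zeta+\zeta^{-1})\frac{\sigma(\lambda_\ell)\,\dd\zeta}{1-\sigma(\lambda_\ell)\zeta}=\sum_\ell\sum_{n\ge1}\sigma(\lambda_\ell)^n\tau_n .
\]

Since $S$ has rank at most $k$, the two eigenvalue counting functions differ by at most $k$. Hence $|L_{\wh Y}(f)-L_Q(f)|\le k\int_J|f'|$ for every $C^1$ function $f$, where $J$ is a fixed compact interval that eventually contains both spectra. The limit is continuous in $\sup_J|f|$, because $\sigma(\lambda_\ell)<1$. Polynomial approximation in $C^1(J)$ completes the proof.
\end{proof}

\subsection{Entrywise transformed matrices}

We turn to setting (b). Here $S$ is deterministic and satisfies \eqref{eq:small}, and $a=\sqrt{F_g}$.

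Uniformly in $Y$ and $N$, the derivatives of $\Phi$ satisfy
\begin{equation}\label{eq:der}
|\Phi^{(r)}(Y)[A_1,\dots,A_r]|\le C_r\|A_1\|_*\|A_2\|\cdots\|A_r\|,\qquad
|\Phi''(Y)[A_1,A_2]|\le C\|A_1\|_F\|A_2\|_F .
\end{equation}
To see this for symmetric $Y$, write $f(Y)=\int\hat f(t)e^{\ii tY}\dd t$. By Duhamel's formula, the $r$-th derivative of $e^{\ii tY}$ is $(\ii t)^r$ times an average of products of $A_1,\dots,A_r$ with unitary matrices in between. H\"older's inequality for the trace then gives \eqref{eq:der}. For rectangular $Y$, apply this to the function $f(x^2)/2$ and the matrix $\big(\begin{smallmatrix}0&Y\\Y^T&0\end{smallmatrix}\big)$. The resulting trace differs from $\Phi(Y)$ by a constant.

Let $e=(i,j)$ run over the independent positions, with $i\le j$ in the Wigner case. Let $E_e$ be the corresponding matrix unit, symmetrized in the Wigner case, and $\partial_e$ the derivative in the direction $E_e$. In the additive model we call every position off-diagonal.

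\subsubsection*{Step 1: Decomposition of the transformed matrix}

Let $D=\wt Y-\E\wt Y-Q$. Each $D_e$ is a centered function of $\xi_e$, and $\E|D_e|^r\le C_r|S_e|^r$ by the mean value theorem. Hence $\E\|D\|_F^4\le C$ and
\begin{equation}\label{eq:D}
\E\|D\|^4\le\E\Tr(DD^T)^2\le C\sum_i\Big(\sum_jS_{ij}^2\Big)^2+C\sum_j\Big(\sum_iS_{ij}^2\Big)^2\le CN^{-2\delta}.
\end{equation}
The same bound holds if any fixed set of the $D_e$ is replaced by zero.

Let $T=(\sqrt{F_{g,d}}-\sqrt{F_g})\diag(S_{11},\dots,S_{NN})$ in the Wigner case, and $T=0$ in the additive model. Then $\|T\|_*\le C\|S\|_*\le C$ and $\|T\|\to0$. We claim that
\begin{equation}\label{eq:mean}
\|\E\wt Y-aS-T\|_*\to0 .
\end{equation}
The function $\eta(t)=\E q(\xi+t)$ is smooth, with $\eta(0)=0$ and $\eta'(0)=a$. Expand the matrix $(N^{-1/2}\eta(\sqrt NS_{ij}))$ to a fixed order $L>1/(2\delta)$. The linear term is $aS$. The term of order $r\ge2$ is a multiple of $N^{(r-1)/2}(S_{ij}^r)$, which has rank at most $k^r$ and Frobenius norm $O(N^{-\delta})$. The remainder has Frobenius norm $O(N^{-L\delta})$, hence trace norm $O(N^{1/2-L\delta})$. So the matrix is $aS+o(1)$ in trace norm. It equals $\E\wt Y$ except on the Wigner diagonal, where we must add $(\sqrt{F_{g,d}}-\sqrt{F_g}+o(1))S_{ii}$. This proves \eqref{eq:mean}.

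By \eqref{eq:der}, a perturbation that is $o(1)$ in trace norm changes $\Phi$ by $o(1)$, and
\[
|\Phi(Q+A+A')-\Phi(Q+A)-\Phi(Q+A')+\Phi(Q)|\le C\|A\|_*\|A'\| .
\]
We use this with $(A,A')=(aS+T,D)$ and then with $(aS,T)$. Up to an error tending to zero in probability,
\begin{equation}\label{eq:split}
\Phi(\wt Y)-\Phi(Q)=\big[\Phi(\wh Y)-\Phi(Q)\big]+\big[\Phi(Q+T)-\Phi(Q)\big]+\Psi,\qquad\Psi:=\Phi(Q+D)-\Phi(Q).
\end{equation}

Lemma \ref{lem:rank} gives the limit of the first bracket. In the Wigner case, the second is $\sum_iT_{ii}f'(Q)_{ii}+O(\|T\|_*\|T\|)$. By permutation invariance, $\E|f'(Q)_{ii}-\int f'\dd\mu_{sc}|$ does not depend on $i$. It tends to zero by bounded convergence and Proposition \ref{prop:iso}, with a coordinate vector as the spike. Integration by parts gives
\begin{equation}\label{eq:parts}
\int\wt f'(y)\,\dd\mu_{sc}(y)=\tau_1,\qquad\int y\wt f'(y)\,\dd\mu_{sc}(y)=2\tau_2 .
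\end{equation}
Therefore, in the Wigner case and in probability,
\begin{equation}\label{eq:diag}
\Phi(Q+T)-\Phi(Q)\to(\sqrt{F_{g,d}}-\sqrt{F_g})\,\tau_1\Tr\Lambda^{1/2}.
\end{equation}

\subsubsection*{Step 2: The variance of $\Psi$}

Replace $\xi_e$ by an independent copy. This changes $Q_e$ by some $s_e$, $D_e$ by some $t_e$, and $\Psi$ to $\Psi^{(e)}$. By \eqref{eq:der}, the function $x\mapsto\Phi(Q+D+xE_e)-\Phi(Q+xE_e)$ has second derivative $O(\|D\|)$, and $\partial_e^2\Phi$ is bounded. Hence
\[
\Psi^{(e)}-\Psi=s_e\big(\partial_e\Phi(Q+D)-\partial_e\Phi(Q)\big)+t_e\,\partial_e\Phi(Q+D)+O\big(s_e^2\|D\|+|s_et_e|+t_e^2\big).
\]
By duality, \eqref{eq:der} also gives
\[
\sum_e\big(\partial_e\Phi(Q+D)-\partial_e\Phi(Q)\big)^2\le C\|D\|_F^2,\qquad\sum_e\big(\partial_e\Phi(Q+D)\big)^2\le CN .
\]
The Efron--Stein inequality $\Var\Psi\le\frac12\sum_e\E(\Psi^{(e)}-\Psi)^2$ now yields
\[
\Var\Psi\le C\,\E\Big[\|D\|_F^2\max_es_e^2+N\max_et_e^2+\|D\|^2\sum_es_e^4+\sum_et_e^2(s_e^2+t_e^2)\Big].
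\]
In every $L^r$ we have $s_e=O(N^{-1/2})$ and $t_e=O(|S_e|)$, and taking the maximum over $e$ costs a factor $N^{o(1)}$. By \eqref{eq:small}, \eqref{eq:D} and the Cauchy--Schwarz inequality, the four terms are at most $N^{-1+o(1)}$, $N^{-2\delta+o(1)}$, $CN^{-\delta}$ and $CN^{-1}$. Thus $\Var\Psi\to0$.

\subsubsection*{Step 3: The mean of $\Psi$}

Add the entries $D_e$ to $Q$ one at a time. At step $e$, let $Y^e$ be the current matrix with position $e$ set to zero. It is independent of $\xi_e$, and $\E\|Y^e-Q\|\to0$ uniformly in $e$ by \eqref{eq:D}. Expand $x\mapsto\Phi(Y^e+xE_e)$ to third order. The remainder has derivative $O(|x|^3)$, and the linear term has mean zero. Using \eqref{eq:der} to replace $Y^e$ by $Q$ in the coefficients, we get
\begin{equation}\label{eq:swap}
\E\Psi=\sum_e\bigg(\sum_{r=2}^3\frac{\kappa_{r,e}}{r!}\big(\E\,\partial_e^r\Phi(Q)+o(1)\big)+O(N^{-3/2}|S_e|)\bigg),\qquad
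\kappa_{r,e}:=\E(Q_e+D_e)^r-\E Q_e^r,
\end{equation}
with errors uniform in $e$.

We have $\kappa_{r,e}=O(N^{-(r-1)/2}|S_e|)$ and $\sum_e|S_e|=O(N)$. So the remainders sum to $O(N^{-1/2})$, the Wigner diagonal contributes $O(N^{-\delta})$, and $\sum_e|\kappa_{3,e}|=O(1)$. For an off-diagonal position $e=(i,j)$ we use three symmetries.
\begin{itemize}
\item Changing the sign of row $i$ (and of column $i$ in the Wigner case) preserves $\Phi$ and the law of $Q$, and sends $E_e$ to $-E_e$. Hence $\E\,\partial_e^3\Phi(Q)=0$.
\item By permutation invariance, $\beta_N:=\E\,\partial_e^2\Phi(Q)$ does not depend on $e$.
\item The function $t\mapsto\Var q(\xi+t)$ is even. Its quadratic Taylor coefficient is $\frac12\E(q^2)''(\xi)-a^2=G^H-F_g$, by two integrations by parts. Hence $\kappa_{2,e}=(G^H-F_g+o(1))S_e^2$.
\end{itemize}
Thus \eqref{eq:swap} reduces to
\begin{equation}\label{eq:EPsi}
\E\Psi=\tfrac12(G^H-F_g)\,\beta_N\sum_{e\text{ off-diagonal}}S_e^2+o(1).
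\end{equation}
The last sum tends to $\frac12\Tr\Lambda$ in the Wigner case and to $\Tr\Lambda$ in the additive model.

To find $\beta_N$, we dilate $Q$. A Taylor expansion in $Q_e$ gives $\E[Q_e\partial_e\Phi(Q)]=\E Q_e^2\cdot\E\,\partial_e^2\Phi(Q)+O(N^{-3/2})$. Summing over $e$,
\[
\E\,\frac{\dd}{\dd t}\Phi(tQ)\Big|_{t=1}=\frac{\#\{e\text{ off-diagonal}\}}N\,\beta_N+O(\sqrt N).
\]
The left side is $\E\Tr Qf'(Q)$ (Wigner) or $2\,\E\Tr QQ^Tf'(QQ^T)$ (additive). The coefficient of $\beta_N$ is $(N-1)/2$ or $M$. In both cases, Fact \ref{fact:lln} gives $\beta_N\to2\int xf'(x)\,\dd\mu(x)$.

In the Wigner case this limit is $4\tau_2$, by \eqref{eq:parts}. In the additive model, the substitution $x=1+d_0+\sqrt{d_0}\,y$ turns $x\,\dd\mu(x)$ into $\dd\mu_{sc}(y)$, so the limit is $2\tau_1/\sqrt{d_0}$. By \eqref{eq:EPsi} and Step 2, in probability,
\begin{equation}\label{eq:Psi}
\Psi\to(G^H-F_g)\,\tau_2\Tr\Lambda\quad\text{(Wigner)},\qquad
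\Psi\to(G^H-F_g)\,\frac{\tau_1}{\sqrt{d_0}}\Tr\Lambda\quad\text{(additive)}.
\end{equation}

Finally, insert Lemma \ref{lem:rank}, \eqref{eq:diag} and \eqref{eq:Psi} into \eqref{eq:split}. The last two turn the coefficients $\sigma(\lambda_\ell)^n$ into the coefficients $b_n(\lambda_\ell)$ of \eqref{eq:b}. This proves \eqref{eq:shift} in setting (b) and completes the proof of Theorem \ref{thm:clt}. \qed

\end{document}
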